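\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\alg}{\textsc{Alg}}
\newcommand{\greedy}{\textsc{Greedy}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{\bfseries Universal and Tight Random-Order Algorithms for\\ Generalized-Mean Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the online allocation of chores that arrive in random order. There are $n$ agents with additive costs, and the objective is the $p$-mean of the costs they bear. As $p$ goes from $1$ to $\infty$, this objective moves from utilitarian to egalitarian. Write $\bar p=\min\{p,\log_2 n\}$. In adversarial order the optimal competitive ratio is known to be $\Theta(\bar p)$.

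We determine the optimal ratio in random order for every $p$, with no scaling or large-market assumption. It is $\Theta(\sqrt{\bar p})$ for indivisible chores and $\Theta(\bar p/\log(2\bar p))$ for divisible chores. The first bound closes the gap between $\Omega(\sqrt{\log n})$ and $O(\log n/\log\log n)$ for makespan on unrelated machines.

When all agents able to perform a chore agree on its cost, we obtain more. A \emph{single} online allocation, computed without knowing $p$, attains the optimal ratio $O(\sqrt{\bar p})$ for all $p$ simultaneously.

We also show that indivisible goods admit no such guarantee: for every $p\le0$, the ratio is $\Omega(n)$, even in random order and with scaled valuations.
\end{abstract}

\section{Introduction}

What has to be divided online is often work. Deliveries are assigned to volunteers, cases to judges, and requests to servers, each before the next is known. The agents differ in what they can do and at what cost. A good assignment keeps the total burden low without letting it fall on a few.

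Generalized means express both aims. Barman, Khan, and Maiti~\cite{BKM} made this family the objective of online fair division. For divisible goods with scaled valuations and $p\le1$, they gave a universal allocation that serves all $p$, and sharper algorithms for individual ranges of $p$. They asked what can be done in random order, and what can be done for indivisible items.

We take up these two questions together. For goods and $p\le0$, the answer is negative (Theorem~\ref{thm:goods}). Our main subject is therefore the other half of the family, $p\ge1$, which measures costs. Here the $p$-mean $(\frac1n\sum_i\ell_i^p)^{1/p}$ of the agents' loads $\ell_i$ is to be minimized. The case $p=1$ is the average cost, and $p=\infty$ is the cost of the worst-off agent. In scheduling terms, this is $\ell_p$ load balancing on unrelated machines. An adversary fixes the chores, which then arrive in uniformly random order and are assigned irrevocably. Throughout, $\bar p:=\min\{p,\log_2n\}$.

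\medskip\noindent{\bf Related Work.}
For divisible goods in adversarial order, Banerjee et al.~\cite{BGGJ} treat Nash welfare, and Huang et al.~\cite{HLSW} determine the ratios for all $p\le1$ up to lower-order terms. Under stochastic arrivals, there are guarantees for egalitarian welfare with a large optimum~\cite{HKPS} and regret bounds for $p$-means~\cite{YKK}.

For costs in adversarial order, the optimal ratio is $\Theta(\bar p)$~\cite{ANR,AAFPW,AAGKKV}. In random order, Gupta and Molinaro~\cite{GM} and Molinaro~\cite{Mol} come within a factor $1+\varepsilon$ of the optimum at the price of an additive term. The work closest to ours is by Im, Kumar, Li, Petety, and Purohit~\cite{IKLPP}. For $p=\infty$, they prove a lower bound of $\Omega(\sqrt{\log n})$ and an upper bound of $O(\log n/\log\log n)$. Bansal et al.~\cite{BPSS} obtain $O(\log\log n)$ in a different model, where unit jobs are i.i.d.\ edges of a known graph. Allocations that are good for all norms at once were studied offline in~\cite{AERW} and in adversarial order in~\cite{GMP}.

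Several of our tools are borrowed. Solving the instance seen so far and analyzing time backwards is due to Kesselheim et al.~\cite{KRTV}. Ascending prices under gross substitutes go back to Kelso and Crawford~\cite{KC}. Passing the rare failures of a random assignment to a greedy rule, which then faces only small subinstances, appears in online rounding~\cite{LLMV,LX}. The exponential greedy rule is from~\cite{AAFPW}. Our analysis of greedy on a random prefix follows~\cite{GM,Mol,IKLPP}.

\subsection{Our Results}

\noindent{\bf Upper Bounds.}
Costs are \emph{common} if each chore $j$ has one cost $v_j$ for the agents in an eligible set $N_j$ and cannot be given to anyone else. This is also called restricted assignment.

\begin{theorem}\label{thm:universal}
For indivisible chores with common costs arriving in random order, one can compute online a single randomized allocation whose expected $p$-mean cost is $O(\sqrt{\bar p})$ times the optimum, simultaneously for all $p\in[1,\infty]$.
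\end{theorem}

With arbitrary costs, no such allocation exists even offline. Take $n-1$ chores, each costing $1$ to agent $n$ and $\sqrt n$ to a private agent. Every allocation loses a factor $\Omega(\sqrt n)$ at $p=1$ or at $p=\infty$. For each given $p$, however, the same ratio is attainable.

\begin{theorem}\label{thm:tight}
For every $p\in[1,\infty]$, there is a randomized online algorithm for indivisible chores with arbitrary additive costs that is $O(\sqrt{\bar p})$-competitive in random order. The same algorithm is $O(\bar p)$-competitive in every order.
\end{theorem}

\begin{theorem}\label{thm:divisible}
For every $p\in[1,\infty]$, there is an $O(\bar p/\log(2\bar p))$-competitive algorithm for divisible chores with arbitrary additive costs in random order.
\end{theorem}

\begin{table}[h]\centering
\begin{tabular}{|l|l|l|}\hline
Setting (random order) & Upper Bound & Lower Bound\\\hline
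Indivisible chores, common costs, all $p$ at once & $O(\sqrt{\bar p})$ & $\Omega(\sqrt{\bar p})$, from \cite{IKLPP}\\\hline
Indivisible chores, arbitrary costs & $O(\sqrt{\bar p})$ & $\Omega(\sqrt{\bar p})$, from \cite{IKLPP}\\\hline
Divisible chores, arbitrary costs & $O(\bar p/\log(2\bar p))$ & $\Omega(\bar p/\log(2\bar p))$\\\hline
\end{tabular}
\caption{Competitive ratios for $p$-mean cost. All hidden constants are absolute.}
\end{table}

Theorems~\ref{thm:universal} and~\ref{thm:tight} are the main results. For a given $p$, the plan is as follows. Greedy handles the first $e^{-\sqrt p}$ fraction of the chores. Each later chore follows a market equilibrium of the chores seen so far. This overloads an agent with probability $e^{-\Omega(\sqrt p)}$, which is too often, so the excess chores must be moved. Three ideas make this affordable. The prices also ration a short list of alternatives for each chore. A backward scan shows that a moved chore interacts with few others. Finally, a greedy rule that gives agents credit for price increases makes two losses add where they would otherwise multiply.

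\medskip\noindent{\bf Lower Bounds.}
The first bound below is a rescaling of the result of~\cite{IKLPP}.

\begin{theorem}\label{thm:lower}
In random order, even with common costs, every randomized online algorithm has ratio $\Omega(\sqrt{\bar p})$ for indivisible chores and $\Omega(\bar p/\log(2\bar p))$ for divisible chores.
\end{theorem}

\begin{theorem}\label{thm:goods}
Let $p\le0$ and let $n$ be even. For indivisible goods in random order, with each agent's values summing to one, every randomized online algorithm for $p$-mean welfare has ratio $\Omega(n)$.
\end{theorem}

\section{Notation and Preliminaries}

There are $n\ge2$ agents and $T$ chores, and $T$ is known. Chore $j$ costs $v_{ij}\in(0,\infty]$ to agent $i$, and at least one of its costs is finite. (A chore that is free for some agent can be given to that agent and treated below as a dummy that contributes nothing.) The chores arrive in the order $j_1,\dots,j_T$, and $S_t:=\{j_1,\dots,j_t\}$.

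The \emph{load} $\ell_i$ of agent $i$ is the total cost she bears. The $p$-mean cost is $n^{-1/p}\|\ell\|_p$, so we work with $\|\ell\|_p$. Let $\OPT_p$ be its offline minimum, over integral allocations for indivisible chores and over fractional ones for divisible chores. The competitive ratio is the worst case of $\E\|\ell\|_p/\OPT_p$. We bound the larger quantity $\tn{\ell}_p:=(\E\|\ell\|_p^p)^{1/p}$, which obeys the triangle inequality.

If $p>\log_2n$, then $\|\ell\|_p\le\|\ell\|_{\bar p}\le2\|\ell\|_p$. Hence it suffices to prove the upper bounds for finite $p$, with $p$ in place of $\bar p$.

\greedy{} allocates each chore so as to minimize the increase of $\|\ell\|_p^p$. Let $\Phi_t$ be its value of $\|\ell\|_p^p$ after $t$ chores. Part~(i) below is from~\cite{AAGKKV}.

\begin{lemma}\label{lem:greedy}
For indivisible or divisible chores, \greedy{} satisfies the following.
\begin{enumerate}
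\item[(i)] In every order, $\|\ell\|_p\le2p\|o\|_p$, where $o$ is the load vector of any allocation of the same chores.
\item[(ii)] In random order, for $t\le\lceil T/2\rceil$ and $\gamma>0$,
\[\E\Phi_t-\E\Phi_{t-1}\le\tfrac2T\big((1+\gamma)^p\,\E\Phi_{t-1}+(1+1/\gamma)^p\,\OPT_p^p\big).\]
\item[(iii)] In random order, for $C>0$ and $t\le T/(4e^C)$, we have $(\E\Phi_t)^{1/p}\le(2p/C)\,\OPT_p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $o^j$ be the contribution of chore $j$ to $o$. By convexity, for every $\ell\ge0$,
\begin{equation}\label{eq:super}
\sum_j\big(\|\ell+o^j\|_p^p-\|\ell\|_p^p\big)\le\|\ell+o\|_p^p-\|\ell\|_p^p .
\end{equation}
(i) Let $\ell$ be the final load. The increase caused by $j$ is at most the $j$th summand. So $2\|\ell\|_p^p\le(\|\ell\|_p+\|o\|_p)^p$, and $2^{1/p}-1\ge1/(2p)$.

(ii) Let $\ell$ be the load after $t-1$ chores and let $o$ be optimal. The next chore is uniform among at least $T/2$ remaining chores. Apply \eqref{eq:super} and $\ell_i+o_i\le\max\{(1+\gamma)\ell_i,(1+1/\gamma)o_i\}$.

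(iii) Summing (ii) with $\gamma=C/p$ gives $\E\Phi_t\le\frac12\E\Phi_t+\frac12e^{-C}(1+p/C)^p\OPT_p^p$. Finally, $e^{-C/p}(1+p/C)\le2p/C$.
\end{proof}

\begin{lemma}\label{lem:label}
Suppose each chore $j$ of some set is given to an agent $i(j)$ and carries a label $\xi_j>0$. Let $A\ge1$. Suppose that, for every $\theta>0$, the chores with label at most $\theta$ put load at most $A\theta$ on each agent. Then $\|\ell\|_p\le2A\big(\sum_jv_{i(j)j}\,\xi_j^{p-1}\big)^{1/p}$.
\end{lemma}
\begin{proof}
Add the chores in increasing order of label. Chore $j$ raises $\|\ell\|_p^p$ by at most $p\,v_{i(j)j}(A\xi_j)^{p-1}$, and $p^{1/p}\le2$.
\end{proof}

\section{Online Algorithm}\label{sec:alg}

This section describes the procedure $\alg(P)$ behind Theorems~\ref{thm:universal} and~\ref{thm:tight}. Its parameter satisfies $P\ge P_0$, where $P_0$ is a sufficiently large absolute constant. Inequalities that depend only on $P$ are asserted for such $P$. Set
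\[C=\sqrt P,\quad M=\lceil P\rceil,\quad Q=M^3,\quad K=M^4,\quad\Delta=Ke^{C+1},\quad L=52C,\quad\Gamma=720,\]
and $\tau=\lfloor T/(4e^C)\rfloor$. A chore is \emph{late} if its position exceeds $\tau$. Note that
\begin{equation}\label{eq:harm}
\sum_{\tau<s\le T}1/s\le1+\ln(4e^C)\le2C.
\end{equation}
The procedure proposes an agent for each late chore, and then accepts or rejects its own proposal.

\subsection{Slots and Prices}

Each agent $i$ has a \emph{slot} $r=(i,k)$ for every $k\in\mathbb Z$. Chore $j$ \emph{fits} $r$ if $v_{ij}\le2^k$, and its \emph{size} there is $\sigma_{jr}:=v_{ij}/2^k\le1$. Sums and minima for a chore range over the slots it fits.

Slot $r$ has a log-price $h_r$, which is never below its base value $h^0_r:=k(P-1)\ln2$. The \emph{charge} for $j$ in $r$ is $c_{jr}:=v_{ij}e^{h_r}$. Write $f_{jr}:=\ln c_{jr}$ and $\mu_j:=\min_rc_{jr}$. For each $j$, only finitely many charges lie below any given bound.

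At prices $h$, chore $j$ has two demands:
\[x_{jr}:=(a_j-f_{jr})^+,\qquad y_{jr}:=\min\{1,(b_j-f_{jr})^+\}.\]
Here $a_j$ is determined by $\sum_rx_{jr}=1$, and $b_j$ is the largest number at most $a_j+C+1$ for which $\sum_ry_{jr}\le K$. Call $j$ \emph{wide} if $\sum_ry_{jr}=K$, and \emph{narrow} otherwise.

We have $\ln\mu_j<a_j\le\ln\mu_j+1$. Both $a_j$ and $b_j$ are nondecreasing in $h$, and they increase by $\theta$ when all log-prices do. This gives three properties.
\begin{enumerate}
\item[(D1)] If $x_{jr}>0$ then $c_{jr}\le e\mu_j$. If $y_{jr}>0$ then $c_{jr}\le e^{C+2}\mu_j$.
\item[(D2)] If $j$ is narrow, then $y_{jr}=1$ whenever $f_{jr}\le a_j+C$.
\item[(D3)] Adding a constant to all log-prices leaves the demands unchanged. Raising prices of slots other than $r$ does not decrease $x_{jr}$ or $y_{jr}$. Raising $h_r$ by $\varepsilon$ decreases each by at most $\varepsilon$.
\end{enumerate}

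Prices are \emph{feasible} for a set $S$ of chores if, for every slot $r$,
\[D_r:=\sum_{j\in S}\sigma_{jr}\,(x_{jr}+y_{jr}/\Delta)\le12 .\]
To compute prices for $S$, start at $h^0$. While some $D_r$ exceeds $12$, raise that $h_r$ by $1/(2T)$. Write $h(S)$ for the result, and $\mu_j(S)$ for $\mu_j$ at these prices.

\begin{lemma}\label{lem:prices}
The process terminates, and its result depends only on the set $S$. Moreover:
\begin{enumerate}
\item[(i)] If $S\subseteq S'$, then $h(S)\le h(S')$. The two vectors are joined by a nondecreasing, continuous, piecewise linear path of prices feasible for $S$.
\item[(ii)] Let $X\subseteq S$, and let $Y$ be a set of slots that no chore of $S\setminus X$ fits. Let $\varphi$ be a fractional assignment of $X$ to fitting slots in $Y$, with $\sum_j\sigma_{jr}\varphi_{jr}\le1$ for all $r$. Then
\[\sum_{j\in X}\mu_j(S)\le2\sum_{j\in X}\ \sum_{r=(i,k)}\varphi_{jr}\,v_{ij}\,2^{k(P-1)}.\]
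\end{enumerate}
\end{lemma}
\begin{proof}
Consider any moment of the process. By (D3), a slot that has been raised has $D_r\ge11$: its last raise reduced $D_r$ by at most $1$, and later raises elsewhere did not reduce it. Let $Z$ be the sum of $2^ke^{h_r}$ over the raised slots of $Y$. Since $2^ke^{h_r}\sigma_{jr}=c_{jr}$, property (D1) gives
\[11Z\le\sum_{j\in X}\sum_rc_{jr}(x_{jr}+y_{jr}/\Delta)\le2e\sum_{j\in X}\mu_j .\]
Thus $Z\le\frac12\sum_{j\in X}\mu_j$. On the other hand,
\[\sum_{j\in X}\mu_j\le\sum_{j,r}\varphi_{jr}c_{jr}\le\sum_{j,r}\varphi_{jr}v_{ij}2^{k(P-1)}+Z.\]
So the bound in (ii) holds throughout the process.

Now take $X=S$ and let $Y$ contain all slots. A valid $\varphi$ exists, using large enough slots, so $Z$ stays bounded. A raised slot is fit by some chore, so its $k$ is bounded below. Hence finitely many slots are raised, each finitely often.

Let $h'$ be a feasible vector on the grid $h^0+\frac1{2T}\mathbb Z_{\ge0}$. If $h\le h'$ and $h_r=h'_r$, then $D_r(h)\le D_r(h')\le12$ by (D3), so $r$ is not raised. Therefore $h(S)$ is the least feasible grid vector. Since $h(S')$ is feasible for $S$, we get $h(S)\le h(S')$.

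By (D3), feasibility is preserved by adding a constant and by taking coordinatewise minima. So $\theta\mapsto\min\{h(S)+\theta\mathbf1,\,h(S')\}$ is the required path.
\end{proof}

\subsection{The Procedure}

When a late chore $j=j_t$ arrives, we compute its demands at prices $h(S_t)$. With fresh randomness we draw a \emph{primary slot} $u_j$ from the distribution $x_j$, and a set $A_j$ of \emph{candidates} with $\Pr[r\in A_j]=y_{jr}$. To draw $A_j$, lay intervals of lengths $y_{jr}$ end to end and select those hit by a uniformly shifted copy of $\mathbb Z$. Then $1\le|A_j|\le K$, and $|A_j|=K$ if $j$ is wide.

Chore $j$ is \emph{heavy} if $\sigma_{ju_j}>1/P$. It is \emph{deflected} if it is heavy and the earlier late chores with primary slot $u_j$ have total size more than $L$ in that slot, wherever they were actually sent. A candidate $r$ is \emph{small} if $\sigma_{jr}\le1/K$.

Each slot keeps four counters, one for each type of chore, all initially zero. The type IV counter of slot $r$ is denoted $G_r$.

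\begin{algorithm}[h]
\caption{$\alg(P)$}
\begin{algorithmic}[1]
\FOR{each late chore $j=j_t$}
\STATE Compute $h=h(S_t)$, set $\delta=h-h^0$, and draw $u_j$ and $A_j$.
\STATE \emph{Type I:} if $j$ is not heavy, set $r_j=u_j$.
\STATE \emph{Type II:} if $j$ is heavy but not deflected, set $r_j=u_j$.
\STATE \emph{Type III:} if $j$ is deflected and has a small candidate, let $r_j$ be the first one in a fixed order.
\STATE \emph{Type IV:} otherwise, let $r_j\in A_j$ minimize $\sigma_{jr}\exp(G_r/\Gamma-\delta_r/C)$.
\STATE Add $\sigma_{jr_j}$ to the counter of $r_j$ for the type of $j$.
\STATE Propose the owner $i(j)$ of $r_j$, with \emph{scale} $\xi_j=\exp(h_{r_j}/(P-1))$.
\STATE Accept if that counter is now at most $\Gamma(C+\delta_{r_j}/C)$, and reject otherwise.
\ENDFOR
\end{algorithmic}
\end{algorithm}

Rejected chores remain in the counters. The rest of the paper uses only Lemma~\ref{lem:prices} and the following guarantees.

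\begin{proposition}\label{prop:main}
Parts (a) and (b) hold in every order, and part (c) holds in random order.
\begin{enumerate}
\item[(a)] Each late chore $j=j_t$ satisfies $v_{i(j)j}\,\xi_j^{P-1}\le e^{C+2}\mu_j(S_t)$.
\item[(b)] For every $\theta>0$, the accepted chores of scale at most $\theta$ put load at most $24\Gamma C\theta$ on each agent.
\item[(c)] Given $S_t$ and $j_t$, the late chore $j_t$ is rejected with probability at most $P^{-P}$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of (a) and (b)]
Part (a) is (D1). For (b), a chore of scale at most $\theta$ in slot $r=(i,k)$ has $2^k\le\theta$, and at its arrival $\delta_r\le C^2\ln(\theta/2^k)$. Consider the last accepted such chore of a given type in $r$. Its counter includes all earlier ones and is at most $\Gamma C(1+\ln(\theta/2^k))$. Summing over types and slots bounds the load by
\[4\Gamma C\sum_{k:\,2^k\le\theta}2^k\big(1+\ln(\theta/2^k)\big)\le4\Gamma C\theta\sum_{m\ge0}2^{-m}(m+2)=24\Gamma C\theta.\qedhere\]
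\end{proof}

The next two subsections prove (c).

\subsection{Deflected Chores Interact with Few Others}

For the analysis, give every late chore $j$ a \emph{footprint} $F_j$. If $j$ has no small candidate, set $F_j=A_j$. Otherwise let $r$ be its first small candidate. Using an independent coin, set $F_j=\{r\}$ with probability $K\sigma_{jr}$, and $F_j=\emptyset$ otherwise. In both cases, $\Pr[r\in F_j]\le K\sigma_{jr}y_{jr}$ for every slot $r$.

We reveal time backwards. Let $\F_s$ consist of the chores in positions greater than $s$, together with their draws and footprints. It determines $S_s$. Since prices depend only on sets, $j_s$ is uniform in $S_s$ given $\F_s$. Feasibility of $h(S_s)$ therefore gives, for $j=j_s$ and every slot $r$,
\begin{equation}\label{eq:rates}
\E\big[\sigma_{jr}\mathbf1\{u_j=r\}\mid\F_s\big]\le\frac{12}s,\qquad\Pr[r\in F_j\mid\F_s]\le\frac{12K\Delta}s.
\end{equation}

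Fix a late position $t$ and condition on $\F_{t-1}$. Suppose that $Z_s\in[0,1]$ is $\F_{s-1}$-measurable and $\E[Z_s\mid\F_s]\le\beta/s$. Then the inequality $e^z\le1+2z$ on $[0,1]$, together with \eqref{eq:harm}, yields
\begin{equation}\label{eq:mgf}
\E\exp\Big(\sum_{\tau<s<t}Z_s\Big)\le e^{4\beta C}.
\end{equation}

Let $W_0$ be a set of at most $K$ slots determined by $\F_{t-1}$. Its \emph{cone} is defined by scanning $s=t-1,\dots,\tau+1$, starting with $W=W_0$. Whenever $j_s$ is deflected and $F_{j_s}$ meets $W$, put $j_s$ in the cone and add $F_{j_s}$ to $W$.

\begin{lemma}\label{lem:cone}
Given $\F_{t-1}$, the cone has more than $Q$ chores with probability at most $e^{-PC}$.
\end{lemma}
\begin{proof}
Whether $j_s$ is deflected depends on positions that the scan has not yet reached. We therefore cover the scan by a family of scans that do not look ahead.

Let $N=\lfloor e^{2C}\rfloor-1$, and fix $I\subseteq\{1,\dots,N\}$ with $|I|\le M$. The \emph{$I$-scan} goes through the same positions. It maintains a set $W$, initially $W_0$, and a set of \emph{active} slots, initially empty. Call $j_s$ a \emph{contact} if it is heavy and $F_{j_s}$ meets the current $W$. Number the contacts $1,2,\dots$ as they occur, and treat each as follows.
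\begin{itemize}
\item If its primary slot is active, collect it.
\item Otherwise, if its number is in $I$, collect it and make its primary slot active.
\item Otherwise, ignore it.
\end{itemize}
Collecting a chore adds its footprint to $W$. The scan stops as soon as it has collected $Q+1$ chores.

Let $Y_I$ be the number of contacts. Let $X_I$ be the sum of $\sigma_{j_su_{j_s}}$ over all $\tau<s<t$ for which $u_{j_s}$ was active before step $s$. This sum continues after the scan has stopped.

At most $M$ slots become active. So \eqref{eq:rates} and \eqref{eq:mgf} give $\E e^{X_I}\le e^{48MC}$, and hence $\Pr[X_I\ge ML]\le e^{-4MC}$. While the scan runs, $|W|\le(Q+1)K$. Therefore
\[\E e^{Y_I}\le\exp\big(48(Q+1)K^2\Delta C\big)\le e^{N/2},\]
because the first exponent is $e^C$ times a quantity polynomial in $P$. Hence $\Pr[Y_I>N]\le e^{-N/2}\le e^{-4MC}$.

There are at most $(N+1)^M\le e^{2MC}$ sets $I$. So, except with probability $2e^{-2MC}\le e^{-PC}$,
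\begin{equation}\label{eq:good}
X_I<ML\quad\text{and}\quad Y_I\le N\qquad\text{for every }I.
\end{equation}

Assume \eqref{eq:good}. We now choose $I$ with hindsight, while running the scan. When a contact has an inactive primary slot, put its number in $I$ exactly if the contact is deflected, its number is at most $N$, and $I$ has fewer than $M$ elements so far.

Each slot activated in this way is the primary slot of a deflected chore, so it contributes more than $L$ to $X_I$. By \eqref{eq:good}, we get $|I|<M$ and all contact numbers are at most $N$. Hence every deflected contact is collected. By induction along the scan, every chore of the cone is collected until the scan stops.

If the cone had more than $Q$ chores, the scan would thus collect $Q+1$ chores. All but $|I|$ of them would be heavy chores whose primary slot was already active. This would give $X_I\ge(Q+1-M)/P\ge ML$, a contradiction.
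\end{proof}

\subsection{Greedy Allocation inside a Small Cone}

The candidates need not support an allocation in which all slots have total size $O(1)$. They are chosen on arrival, and they can all become expensive later. The usual greedy analysis would multiply this loss by the logarithm of the number of slots. The term $-\delta_r/C$ in the type IV rule prevents this. The next lemma is deterministic.

\begin{lemma}\label{lem:credit}
If $j_t$ has type IV and the cone of $A_{j_t}$ has at most $Q$ chores, then $j_t$ is accepted.
\end{lemma}
\begin{proof}
Let $J$ consist of $j_t$ and the type IV chores in the cone. Put $R=\bigcup_{j\in J}A_j$. Then $|J|\le K$ and $|R|\le K^2$. A type IV chore that precedes some $j\in J$ and shares a candidate with it also lies in $J$. Hence, when $j\in J$ arrives, the counters $G_r$ for $r\in A_j$ contain only chores of $J$.

Using Lemma~\ref{lem:prices}(i), interpolate the prices by a nondecreasing, continuous, piecewise linear path $h(z)$, $z\in[\tau,t]$. We have $h(s)=h(S_s)$ at integers, and $h(z)$ is feasible for $S_{\lfloor z\rfloor}$. The quantities $a_j,f_{jr},x_{jr},\delta_r$ become piecewise linear functions of $z$.

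Let $G_r(z)$ be the total size placed in $r$ by chores of $J$ in positions at most $z$. Define
\[w_r(z)=\exp\Big(\frac{G_r(z)}\Gamma-\frac{\delta_r(z)}C\Big),\qquad w(z)=\sum_{r\in R}w_r(z),\qquad\Lambda=\frac1C\sum_{r\in R}\int_\tau^tw_r\,dh_r .\]
For $j\in J$ in position $s$, let $m_j=\min_{r\in A_j}\sigma_{jr}w_r(s^-)$. The type IV rule attains this minimum, so placing $j$ increases $w$ by at most $2m_j/\Gamma$. Between placements, $dw_r=-w_r\,dh_r/C$. With $\Psi:=|R|+\frac2\Gamma\sum_{j\in J}m_j$, it follows that
\begin{equation}\label{eq:psi}
w(z)\le\Psi\ \text{ for all }z,\qquad w(t)+\Lambda\le\Psi .
\end{equation}
We will show that $\sum_jm_j\le180\Psi$.

A chore that is wide on arrival has $K$ candidates, so $m_j\le\Psi/K$. These chores contribute at most $\Psi$ in total.

Now let $j$ be narrow on arrival, in position $s$. Its \emph{window} is the interval of those $z\in[s,t]$ with $a_j(z)\le a_j(s)+C$. Suppose that $z$ is in the window and $x_{jr}(z)>0$. Then
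\[a_j(s)-1\le f_{jr}(s)\le f_{jr}(z)<a_j(s)+C.\]
By (D2), $r\in A_j$. Also $h_r(z)-h_r(s)\le C+1$, so $w_r(s^-)\le e^2w_r(z)$. Averaging with the weights $x_{jr}(z)$ gives
\begin{equation}\label{eq:window}
m_j\le e^2\sum_{r\in R}\sigma_{jr}x_{jr}(z)w_r(z)\qquad\text{for all $z$ in the window.}
\end{equation}

For the chores whose window contains $t$, use $z=t$. By feasibility, they contribute at most $12e^2w(t)$ in total.

For every other narrow chore, $a_j$ rises by exactly $C$ during the window. Integrating \eqref{eq:window} against $da_j$, and then extending the range of integration, gives
\[m_j\le\frac{e^2}C\sum_{r\in R}\sigma_{jr}\int_s^tw_rx_{jr}\,da_j .\]
Where $x_{jr}>0$ we have $dx_{jr}=da_j-dh_r$. Hence $x_{jr}\,da_j=d(x_{jr}^2/2)+x_{jr}\,dh_r$ along the whole path. Integrate the first term by parts. The jumps of $w_r$ are upward and $x_{jr}^2\le x_{jr}$, so
\[\int_s^tw_rx_{jr}\,da_j\le\tfrac12w_r(t)x_{jr}(t)+\Big(1+\frac1{2C}\Big)\int_s^tw_rx_{jr}\,dh_r .\]
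At each time $z$, the chores that have already arrived satisfy $\sum_j\sigma_{jr}x_{jr}(z)\le12$. So these remaining chores contribute at most $12e^2(w(t)+2\Lambda)$.

By \eqref{eq:psi}, $\sum_jm_j\le(1+24e^2)\Psi\le180\Psi$. Since $\Gamma=720$, this means $\Psi\le|R|+\Psi/2$, and so $\Psi\le2K^2$. The slot $r$ chosen for $j_t$ therefore has $w_r(t)\le2K^2\le e^C$. This is the acceptance condition $G_r\le\Gamma(C+\delta_r/C)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}(c)]
Condition on $\F_{t-1}$, which determines $S_t$, the chore $j=j_t$, and its draws. We bound the probability of a rejection of each type.

\emph{Type I.} Let $Z_s=P\sigma_{j_su_j}$ if $j_s$ is not heavy and has primary slot $u_j$, and let $Z_s=0$ otherwise. Apply \eqref{eq:mgf} with $\beta=12P$. The earlier type I chores in $u_j$ have total size more than $49C$ with probability at most $e^{-PC}$. Otherwise $j$ is accepted.

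\emph{Type II.} The counter is at most $L+1\le\Gamma C$, so $j$ is accepted.

\emph{Type III.} Let $r$ be the first small candidate of $j$. If $j$ is rejected, then the earlier type III chores in $r$ have total size more than $1$. Condition further on everything except their footprint coins. The number of them with footprint $\{r\}$ is a sum of independent indicators with mean more than $K$. By Chebyshev's inequality, it is at least $K/2>Q$ with probability at least $1/2$. All such chores lie in the cone of $\{r\}$. By Lemma~\ref{lem:cone}, this kind of rejection has probability at most $2e^{-PC}$.

\emph{Type IV.} Lemmas~\ref{lem:cone} and~\ref{lem:credit} give probability at most $e^{-PC}$.

The total is at most $4e^{-PC}\le P^{-P}$.
\end{proof}

\section{Universal Online Algorithm for Minimizing $p$-Mean Cost}

This section proves Theorem~\ref{thm:universal}, so costs are common. Two features of this case matter. First, \greedy{} picks a least loaded eligible agent, whatever the value of $p$. Second, each chore has a natural scale that does not depend on $p$.

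For a set $S$ of chores, fix a fractional allocation of $S$ that minimizes $\sum_io_i^2$, where $o$ is its load vector. It places each chore $j$ only on agents of load $\omega_j:=\min_{i\in N_j}o_i$. By the first-order optimality conditions, it also minimizes $\sum_io_i^p$ for every $p\ge1$. Let $\lambda_j(S)$ be the least integer power of two that is at least $\max\{v_j,\omega_j\}$. Then
\begin{equation}\label{eq:lambda}
\sum_{j\in S}v_j\lambda_j(S)^{p-1}\le2^{p-1}\Big(\sum_{j\in S}v_j^p+\sum_io_i^p\Big)\le2^p\,\OPT_p^p .
\end{equation}
For $j=j_t$, write $\lambda_j$ for $\lambda_j(S_t)$, which is known when $j$ arrives. Say that $\alg(P)$ \emph{refuses} a late chore $j$ if it rejects $j$ or proposes a scale $\xi_j>4\lambda_j$.

\begin{lemma}\label{lem:refuse}
For $1\le p\le P$, the chores that are late for $\alg(P)$ satisfy
\[\E\sum_{j\text{ late}}v_j\lambda_j^{p-1}\le2C\cdot2^p\,\OPT_p^p,\qquad\E\sum_{j\text{ refused}}v_j\lambda_j^{p-1}\le2^{-P/2}\cdot2^p\,\OPT_p^p .\]
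The first inequality also holds for $p>P$.
\end{lemma}
\begin{proof}
Given $S_t=S$, the chore $j_t$ is uniform in $S$. So the first inequality follows from \eqref{eq:lambda} and \eqref{eq:harm}.

For the second, fix $S$ and evaluate all $\lambda_j$ and $\mu_j$ at $S$. For a power of two $\theta$, let
\[X=\{j\in S:\lambda_j\le\theta\},\qquad Y=\{(i,k):o_i\le\theta,\ 2^k\le\theta\}.\]
A chore of $S$ that fits a slot of $Y$ has $v_j\le\theta$ and $\omega_j\le\theta$, so it lies in $X$. Assign the fraction of $j\in X$ held by agent $i$ to the slot $(i,\log_2\lambda_j)$. This slot is in $Y$, and $j$ fits it. A slot $(i,k)$ is used only if $o_i\le2^k$, so it receives total size at most $1$. Lemma~\ref{lem:prices}(ii) now gives
\[\sum_{j:\,\lambda_j\le\theta}\mu_j\le2\sum_{j:\,\lambda_j\le\theta}v_j\lambda_j^{P-1}.\]
The function $\lambda^{p-P}$ is positive and nonincreasing. Taking a nonnegative combination of these inequalities over $\theta$, we obtain $\sum_{j\in S}\mu_j\lambda_j^{p-P}\le2\sum_{j\in S}v_j\lambda_j^{p-1}$.

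By Proposition~\ref{prop:main}(a), a scale above $4\lambda_j$ is possible only if $v_j(4\lambda_j)^{P-1}\le e^{C+2}\mu_j$. The chores of $S$ satisfying this inequality therefore carry at most a fraction $2e^{C+2}4^{1-P}\le2^{-P}$ of the sum $\sum_{j\in S}v_j\lambda_j^{p-1}$. Any other chore, if it is $j_t$, is refused with probability at most $2^{-P}$, by Proposition~\ref{prop:main}(c). Summing over $t$ gives the claim, since $2C\cdot2\cdot2^{-P}\le2^{-P/2}$.
\end{proof}

\noindent{\bf The algorithm.}
For $d=0,1,2,\dots$, \emph{level $d$} is a simulation of $\alg(P_d)$ with $P_d=4^dP_0$. Write $C_d$ and $\tau_d$ for its parameters. Each level processes all of its late chores, regardless of where they really go. We also simulate \greedy{} on all chores. Let $g_j$ be the load, in that simulation, of the agent who receives $j$, just after she receives it.

When $j=j_t$ arrives, let $\rho_j$ be the least $d$ with $t>\tau_d$.
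\begin{itemize}
\item If $g_j\le C_{\rho_j}\lambda_j$, allocate $j$ as \greedy{} does.
\item Otherwise, follow the first level $d\ge\rho_j$ that does not refuse $j$.
\end{itemize}
A level needs to be simulated only once it is consulted. By Lemma~\ref{lem:refuse} with $p=1$, the probability that level $d$ refuses any chore tends to zero as $d$ grows. So the search ends almost surely.

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Fix a finite $p\ge1$, and let $d^*$ be the least level with $P_{d^*}\ge p$. Then $C_{d^*}=\Theta(\sqrt p)$. By Proposition~\ref{prop:main}(b), the chores that follow level $d$ and have $\lambda_j\le\theta$ put load at most $96\Gamma C_d\theta$ on each agent. We split the chores into groups and bound $\tn{\cdot}_p$ for the load of each group.

\emph{Group 1: chores that follow \greedy{} and have $\rho_j>d^*$.} They lie in positions at most $\tau_{d^*}$. Lemma~\ref{lem:greedy}(iii) gives the bound $(2p/C_{d^*})\OPT_p=O(\sqrt p)\,\OPT_p$.

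\emph{Group 2, for each $d\le d^*$: chores that follow level $d$, or follow \greedy{} with $\rho_j=d$.} Those of the latter kind with $\lambda_j\le\theta$ have $g_j\le C_d\theta$, so they put load at most $C_d\theta$ on each agent. Thus Lemma~\ref{lem:label} applies with labels $\lambda_j$ and $A=O(C_d)$. All these chores are late for level $d$, so Lemma~\ref{lem:refuse} gives the bound $O(C_d)(2C_d)^{1/p}\OPT_p$. Here $(2C_d)^{1/p}=O(1)$, because $C_d=O(\sqrt p)$. The sum over $d\le d^*$ is $O(\sqrt p)\,\OPT_p$.

\emph{Group 3, for each $d>d^*$: chores that follow level $d$ and have $\rho_j=d$.} They lie in positions at most $\tau_{d-1}$ and satisfy $C_d\lambda_j<g_j$. Apply Lemma~\ref{lem:label} with labels $C_d\lambda_j$ and $A=96\Gamma$. Chore $j$ raises the potential of \greedy{} by $g_j^p-(g_j-v_j)^p\ge v_jg_j^{p-1}$. Hence $\sum_jv_j(C_d\lambda_j)^{p-1}\le\Phi_{\tau_{d-1}}$ over this group. Lemma~\ref{lem:greedy}(iii) gives the bound $O(p/C_{d-1})\OPT_p$. The sum over $d>d^*$ is $O(\sqrt p)\,\OPT_p$.

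\emph{Group 4, for each $d>d^*$: chores that follow level $d$ and have $\rho_j<d$.} They were refused by level $d-1$. Lemmas~\ref{lem:label} and~\ref{lem:refuse} give the bound $O(C_d)\,2^{-P_{d-1}/(2p)}\OPT_p$. Since $P_{d-1}/p\ge4^{d-1-d^*}$ and $C_d=2^{d-d^*}C_{d^*}$, the sum over $d>d^*$ is $O(\sqrt p)\,\OPT_p$.

The triangle inequality gives $\tn\ell_p=O(\sqrt p)\,\OPT_p$. The algorithm did not use $p$, so this holds for all $p$ at once.
\end{proof}

\section{Tight Online Algorithms for Minimizing $p$-Mean Cost}

We now allow arbitrary additive costs and tailor the algorithm to $p$.

\subsection{Tight Guarantee for Indivisible Chores}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
If $p<P_0$, use \greedy{} and Lemma~\ref{lem:greedy}(i). Otherwise set $P=p$. Allocate the first $\tau$ chores by \greedy. Run $\alg(p)$ on the rest and follow its accepted proposals. Give the rejected chores to a second copy of \greedy{} that starts from zero loads. Fix an optimal allocation, with loads $o$.

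\emph{The first $\tau$ chores.} By Lemma~\ref{lem:greedy}(iii), they contribute at most $2\sqrt p\,\OPT_p$.

\emph{Accepted chores.} Assign all chores that agent $i$ holds in the optimum to the slot $(i,\lceil\log_2o_i\rceil)$. Lemma~\ref{lem:prices}(ii), with all chores and all slots, gives $\sum_j\mu_j(S_T)\le2^p\OPT_p^p$. Prices only rise, so Proposition~\ref{prop:main}(a) yields
\[\sum_{j\text{ late}}v_{i(j)j}\,\xi_j^{p-1}\le e^{C+2}\,2^p\,\OPT_p^p .\]
By Proposition~\ref{prop:main}(b) and Lemma~\ref{lem:label}, the accepted chores contribute $O(\sqrt p)\,\OPT_p$ in every order.

\emph{Rejected chores.} Let $o'$ be the load vector of the optimum restricted to them. Then $o'\le o$, and Proposition~\ref{prop:main}(c) gives $\E o'_i\le p^{-p}o_i$. Hence
\[\E\|o'\|_p^p\le\sum_io_i^{p-1}\,\E o_i'\le p^{-p}\,\OPT_p^p.\]
By Lemma~\ref{lem:greedy}(i), the rejected chores contribute at most $2\,\OPT_p$.

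Adding the three parts gives $\tn\ell_p=O(\sqrt p)\,\OPT_p$. In an arbitrary order, each copy of \greedy{} contributes at most $2p\,\OPT_p$, and the bound for accepted chores is unchanged.
\end{proof}

\subsection{Tight Guarantee for Divisible Chores}

\begin{proof}[Proof of Theorem~\ref{thm:divisible}]
For $p<3$, use Lemma~\ref{lem:greedy}(i). Otherwise run fractional \greedy{} on each half of the sequence, starting from zero loads each time, as in~\cite{GM,Mol,IKLPP}. Each half is distributed as a prefix of length at most $\lceil T/2\rceil$.

Take $\gamma=(\ln p)/p$ in Lemma~\ref{lem:greedy}(ii), so that $(1+\gamma)^p\le p$. With $B=(1+1/\gamma)^p\OPT_p^p/p$, we get
\[\E\Phi_t+B\le(1+2p/T)(\E\Phi_{t-1}+B).\]
Hence $\E\Phi_t\le e^{2p}B$, and each half contributes at most $e^2(1+p/\ln p)\,\OPT_p$.
\end{proof}

\section{Lower Bounds}

\subsection{Lower Bounds for Chores}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
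We may assume that $\bar p$ is large. Both instances use at most $2^{\bar p}\le n$ agents, and the other agents are never eligible. On such instances, $\|\ell\|_\infty\le\|\ell\|_p\le2\|\ell\|_\infty$. So it suffices to consider the maximum load.

\emph{Indivisible chores.} Im et al.~\cite{IKLPP} prove the following. For every $m$ and every randomized online algorithm, there is an instance with at most $m$ agents, in which each chore has cost $1$ and two eligible agents, such that the optimal maximum load is $1$ and the algorithm's expected maximum load in random order is $\Omega(\sqrt{\log m})$. Take $m=\lfloor2^{\bar p}\rfloor$.

\emph{Divisible chores.} We replicate the nested instance of~\cite{ANR}. A \emph{block} has a set $V_0$ of $2^m$ agents and a chain $V_0\supset\dots\supset V_m$, where $V_{k+1}$ is a uniformly random half of $V_k$. For $k=0,\dots,m$, its chore $k$ has eligible set $V_k$ and cost $|V_k|$. Spreading chore $k<m$ evenly over $V_k\setminus V_{k+1}$, and giving chore $m$ to the agent in $V_m$, yields maximum load $2$.

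Take $(m+1)!$ independent blocks, with $m$ maximal subject to $(m+1)!\,2^m\le2^{\bar p}$. Then $m=\Omega(\bar p/\log\bar p)$. With probability at least $1-1/e$, the chores of some block arrive in the order $0,1,\dots,m$.

Condition on the arrival order and fix such a block. When its chore $k$ arrives, the agent in $V_m$ is uniform in $V_k$, given all that the algorithm has seen. She therefore receives expected load $1$ from each of the $m+1$ chores. Averaging over the chains gives a fixed instance with ratio $\Omega(m)$.
\end{proof}

\subsection{Lower Bound for Indivisible Goods with $p\le0$}

\begin{proof}[Proof of Theorem~\ref{thm:goods}]
We adapt the special-agent construction of~\cite{BKM}. Split the agents into $m=n/2$ pairs. In each pair, independently, call a uniformly random member \emph{special}. There are three kinds of goods, and all values not listed are zero.
\begin{itemize}
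\item Each pair has a good worth $1/2$ to both members.
\item Each non-special agent has a private good worth $1/2$.
\item One common good is worth $1/2$ to every special agent.
\end{itemize}
Every agent's values sum to one. Offline, every agent can receive at least $1/2$.

Generate the order by independent uniform arrival times in $[0,1]$, and condition on the time $\theta$ of the common good. Independently for each pair, its good precedes both the common good and the pair's private good with probability $\theta-\theta^2/2\ge\theta/2$. When this happens, the algorithm has no information on which member is special. So the special agent misses the good with conditional probability at least $1/2$.

The number of special agents who miss their pair's good thus stochastically dominates a binomial variable with parameters $m$ and $\theta/4$. If there are two such agents, one of them also misses the common good, and the $p$-mean welfare is zero. Welfare never exceeds $1$, so its expectation is at most
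\[\int_0^1\Big((1-\tfrac\theta4)^m+m\tfrac\theta4(1-\tfrac\theta4)^{m-1}\Big)\,d\theta\le\frac8{m+1}.\]
Averaging over the special agents gives a fixed instance with ratio at least $(m+1)/16$.
\end{proof}

\section{Conclusion and Future Work}

We have determined the random-order competitive ratio for every generalized mean of costs, up to absolute constants, for both indivisible and divisible chores. Random order takes the square root of the ratio in the first case and saves only a logarithmic factor in the second. With common costs, one allocation achieves the optimal ratio for all exponents.

Our constants are large, and a simpler rule with the same guarantee would be useful. It is also natural to ask whether $O(\sqrt{\log n})$ is attainable for every symmetric norm under arbitrary costs, and whether knowledge of $T$ can be dropped. The results here do not determine the random-order ratio for divisible goods.

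\begin{thebibliography}{99}\small
\bibitem{AAFPW} J. Aspnes, Y. Azar, A. Fiat, S. Plotkin, and O. Waarts. On-line routing of virtual circuits with applications to load balancing and machine scheduling. \emph{J. ACM}, 1997.
\bibitem{AAGKKV} B. Awerbuch, Y. Azar, E. Grove, M.-Y. Kao, P. Krishnan, and J. Vitter. Load balancing in the $L_p$ norm. \emph{FOCS}, 1995.
\bibitem{AERW} Y. Azar, L. Epstein, Y. Richter, and G. Woeginger. All-norm approximation algorithms. \emph{J. Algorithms}, 2004.
\bibitem{ANR} Y. Azar, J. Naor, and R. Rom. The competitiveness of on-line assignments. \emph{J. Algorithms}, 1995.
\bibitem{BGGJ} S. Banerjee, V. Gkatzelis, A. Gorokh, and B. Jin. Online Nash social welfare maximization with predictions. \emph{SODA}, 2022.
\bibitem{BPSS} N. Bansal, M. Prabhu, S. Singla, and S. M. Sundaram. Online graph balancing and the power of two choices. arXiv:2604.04159, 2026.
\bibitem{BKM} S. Barman, A. Khan, and A. Maiti. Universal and tight online algorithms for generalized-mean welfare. \emph{AAAI}, 2022. arXiv:2109.00874.
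\bibitem{GMP} A. Goel, A. Meyerson, and S. Plotkin. Approximate majorization and fair online load balancing. \emph{ACM Trans. Algorithms}, 2005.
\bibitem{GM} A. Gupta and M. Molinaro. How the experts algorithm can help solve LPs online. \emph{Math. Oper. Res.}, 2016.
\bibitem{HKPS} M. Hajiaghayi, M. Khani, D. Panigrahi, and M. Springer. Online algorithms for the Santa Claus problem. \emph{NeurIPS}, 2022.
\bibitem{HLSW} Z. Huang, C. S. Lee, X. Shu, and Z. Wang. The long arm of Nashian allocation in online $p$-mean welfare maximization. arXiv:2504.13430, 2025.
\bibitem{IKLPP} S. Im, R. Kumar, S. Li, A. Petety, and M. Purohit. Online load and graph balancing for random order inputs. \emph{SPAA}, 2024. arXiv:2405.07949.
\bibitem{KC} A. Kelso and V. Crawford. Job matching, coalition formation, and gross substitutes. \emph{Econometrica}, 1982.
\bibitem{KRTV} T. Kesselheim, K. Radke, A. T\"onnis, and B. V\"ocking. An optimal online algorithm for weighted bipartite matching and extensions to combinatorial auctions. \emph{ESA}, 2013.
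\bibitem{LLMV} S. Lattanzi, T. Lavastida, B. Moseley, and S. Vassilvitskii. Online scheduling via learned weights. \emph{SODA}, 2020.
\bibitem{LX} S. Li and J. Xian. Online unrelated machine load balancing with predictions revisited. \emph{ICML}, 2021.
\bibitem{Mol} M. Molinaro. Online and random-order load balancing simultaneously. \emph{SODA}, 2017. arXiv:1610.07639.
\bibitem{YKK} Z. Yang, R. Kumar, and C. Kroer. Online generalized-mean welfare maximization: Achieving near-optimal regret from samples. arXiv:2602.10469, 2026.
\end{thebibliography}

\end{document}
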